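\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hdr}[1]{\smallskip\noindent\textbf{#1}\ }

\title{Online Matching with Cancellations:\\ A Short Proof of the Optimal Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit fractional edge-weighted online matching in the buyback model, where an allocation can be canceled for a penalty of $f$ times its value. Ekbatani, Feng and Niazadeh showed that the optimal competitive ratio is $\frac{e}{e-(1+f)}$ for $f\le\frac{e-2}{2}$ and $-W_{-1}\bigl(\frac{-1}{e(1+f)}\bigr)$ for larger $f$. We give a short, self-contained proof of both directions for every $f\ge0$. The algorithm maximizes a concave potential at each arrival, and its analysis rests on one scalar identity and first-order optimality. The lower bound uses one instance for both regimes and one inequality that every algorithm satisfies. It needs no description of the best online algorithm, no rounding, and no earlier hardness result.
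\end{abstract}

\section{Introduction}

Online bipartite matching \citep{KVV} is the basic model for assigning a stream of requests to scarce resources. In its classical form, every assignment is final. Many sellers, however, can take a resource back when a better request appears, provided that they compensate the displaced customer. The \emph{buyback model} \citep{BHK,CFMP} sets this compensation at a fixed multiple $f$ of the canceled value. The case $f=0$ is matching with free disposal \citep{FKMMP}.

\hdr{Problem statement \& model.}
Online nodes arrive in an adversarial order and reveal the weights of their edges to offline nodes of unit capacity. Each arrival is allocated fractionally on the spot. The profit is the weight kept at the end minus $f$ times the weight canceled. \citet{EFN} determined the best possible guarantee. Their main result is the following, where $W_{-1}$ is the branch of the Lambert function with values in $(-\infty,-1]$.

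\begin{theorem}[\citealp{EFN}, Sections 4 and 6.1]\label{thm:main}
For every $f\ge0$, a deterministic fractional online algorithm achieves the competitive ratio
\[
\Gamma(f)=
\begin{cases}
\dfrac{e}{e-(1+f)} & \text{if } f\le\frac{e-2}{2},\\[2ex]
-W_{-1}\Bigl(\dfrac{-1}{e(1+f)}\Bigr) & \text{if } f\ge\frac{e-2}{2}.
\end{cases}
\]
No online algorithm, even a randomized one, achieves a smaller ratio.
\end{theorem}

Their upper bound fits a dual solution to a continuous allocation process. \citet{NU} outline a variant that builds the dual from the KKT conditions of a convex program with cancellation variables. The lower bound takes most of the work, and \citet{EFN} prove it separately in the two regimes. For small $f$, they determine the structure of the optimal online algorithm on a triangular instance and estimate its profit asymptotically. For large $f$, they invoke the single-resource lower bound of \citet{AK} and transfer it to fractional algorithms by rounding. This leads to our question:

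\begin{center}
\fbox{\parbox{0.85\linewidth}{\emph{Can each direction of Theorem~\ref{thm:main} be proved by one elementary argument that works for all $f$?}}}
\end{center}

\hdr{Our main contributions.}
We give such a pair of arguments. Put $c=1+f$. Both bounds depend on a single parameter $s$.

\smallskip
\textbf{(i) Upper bound.} For every $s\ge1$, a greedy algorithm earns at least $\frac{1-ce^{-s}}{s}$ times the offline optimum (Theorem~\ref{thm:upper}).

\smallskip
\textbf{(ii) Lower bound.} For every $s\ge0$ with $c(1+s)\le e^s$, no algorithm guarantees more than $1-cse^{-s}$ times the offline optimum (Theorem~\ref{thm:lower}).

\smallskip
The two fractions agree when $s=1$ and when $c(1+s)=e^s$. These are the two regimes of Theorem~\ref{thm:main}. Appendix~\ref{app:more} shows that the same arguments give the optimal single-resource ratio and the guarantee for the original algorithm of \citet{EFN}. We do not treat their deterministic integral variant or their extensions of the model.

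\hdr{Our techniques.}
For the upper bound, we write the profit as a function of the gross allocation, so that cancellations no longer have to be tracked. An identity splits this function into a concave potential and a nonnegative remainder. For each edge of the optimal matching, the potential gained by its online endpoint and the remainder at its offline endpoint add up to the required fraction of its weight. These two terms play the role of dual variables, but there is no linear program, continuous process or case analysis.

For the lower bound, we charge each offline node for its cancellations against a threshold chosen in hindsight. This bounds the profit by a \emph{linear} function of the allocation. Its expectation can be bounded without knowing what the algorithm does.

Several ingredients are borrowed. The hard instance is the one that \citet{EFN} use for small $f$, and our potential is built from their exponential penalty function. Slicing by weight levels goes back at least to \citet{DHKMY}. Greedy maximization of a concave surrogate is used by \citet{EF}, \citet{FN} and \citet{Patton}. What we add is the direct analysis under costly cancellations and the threshold argument, which shows that one instance is tight for every $f$. Appendix~\ref{app:related} discusses related work further.

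\section{Problem Formulation}

\hdr{General model.}
There is a finite set $V$ of offline nodes. Online node $i$ arrives with weights $w_{ij}\ge0$ for $j\in V$. The algorithm then picks an allocation $x_i=(x_{ij})_{j\in V}$ from the simplex
\[
S=\Bigl\{v\in\mathbb{R}_{\ge0}^V:\ \sum_j v_j\le1\Bigr\},
\]
and cancels allocations so that every offline node holds at most one unit.\footnote{We allow part of the current allocation to be canceled at once. This gives no extra power: not making that part of the allocation leaves the same holdings and at least the same profit.} Let $z_{ij}\in[0,x_{ij}]$ be the amount of $x_{ij}$ that is eventually canceled. Canceling forfeits the reward and incurs the penalty, so with $c=1+f$ the profit is
\[
\ALG=\sum_{i,j}w_{ij}\,(x_{ij}-c\,z_{ij}).
\]

\hdr{Performance \& benchmark.}
The offline optimum never cancels. Its value $\OPT$ is the maximum weight of a matching.

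\begin{definition}[Competitive ratio]
An online algorithm is $\Gamma$-competitive if $\OPT\le\Gamma\cdot\E[\ALG]$ on every instance, where the expectation is over the algorithm's randomness.
\end{definition}

\hdr{Weight levels.}
For $j\in V$ and $t\ge0$, let
\[
y_j(t)=\sum_{i:\,w_{ij}>t}x_{ij}
\]
be the mass ever allocated to $j$ at weights above $t$. It includes canceled mass, so it is linear in $x$ and may exceed one. We write $a^+=\max\{a,0\}$.

\begin{lemma}\label{lem:levels}
Suppose that each offline node cancels only its excess over one unit, lightest weights first. Then
\[
\ALG=\sum_j\int_0^\infty\phi(y_j(t))\dd t,\qquad\text{where } \phi(y)=y-c\,(y-1)^+ .
\]
\end{lemma}

\begin{proof}
Node $j$ cancels mass of weight above $t$ only when it holds more than one unit of such mass, and then it keeps exactly one unit. By induction over arrivals, it holds $\min\{y_j(t),1\}$ of this mass and has canceled $(y_j(t)-1)^+$. Integrating over $t$ gives $\sum_i w_{ij}x_{ij}=\int_0^\infty y_j(t)\dd t$ and $\sum_i w_{ij}z_{ij}=\int_0^\infty(y_j(t)-1)^+\dd t$.
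\end{proof}

\section{A Greedy Algorithm for the Matching Environment}

\subsection{Algorithm description}

Fix a parameter $s>0$ and define
\[
g(y)=1-c\,e^{-s(1-y)^+},\qquad
G(y)=\int_0^y g(u)\dd u,\qquad
\Phi(x)=\sum_j\int_0^\infty G(y_j(t))\dd t .
\]
The function $g$ is continuous and nonincreasing. Each $y_j$ is a step function whose breakpoints are edge weights, so the integral defining $\Phi$ is a finite sum. Hence the \emph{potential} $\Phi$ is concave and continuously differentiable, with $\Phi(0)=0$ and
\begin{equation}\label{eq:grad}
\frac{\partial\Phi}{\partial x_{ij}}=\int_0^{w_{ij}}g(y_j(t))\dd t .
\end{equation}

\begin{algo}[Greedy on the potential]\label{alg}
When online node $i$ arrives, choose $x_i\in S$ to maximize $\Phi$, keeping earlier allocations fixed and setting later ones to zero. Then cancel the excess at each offline node, lightest weights first.
\end{algo}

A maximizer exists because $S$ is compact, and the choice uses only weights that have been revealed.

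\subsection{Optimal competitive ratio via a potential identity}

\begin{theorem}\label{thm:upper}
For every $s\ge1$, Algorithm~\ref{alg} satisfies $\ALG\ge\dfrac{1-ce^{-s}}{s}\cdot\OPT$.
\end{theorem}

\begin{proof}
Throughout, $y_j$ refers to the final allocation. Let $\Delta_i$ be the increase of $\Phi$ at the arrival of $i$.

\smallskip\noindent[\emph{Step i}] \emph{Splitting the profit.}
For all $y\ge0$,
\begin{equation}\label{eq:identity}
\phi(y)=G(y)+\frac{g(0)-g(y)}{s}.
\end{equation}
Indeed, both sides are continuous, vanish at $0$, and have derivative $1$ on $(0,1)$ and $1-c$ on $(1,\infty)$. By Lemma~\ref{lem:levels},
\begin{equation}\label{eq:split}
\ALG=\sum_i\Delta_i+\frac1s\sum_j\int_0^\infty\bigl(g(0)-g(y_j(t))\bigr)\dd t ,
\end{equation}
and the integrands are nonnegative.

\smallskip\noindent[\emph{Step ii}] \emph{Bounding the gain of one arrival.}
Fix $i$, and let $d=(\partial\Phi/\partial x_{ij})_{j\in V}$, evaluated just after $x_i$ is chosen. Concavity gives $\Delta_i\ge d\cdot x_i$. Optimality of $x_i$ gives $d\cdot x_i\ge d\cdot v$ for every $v\in S$. Take $v=0$, and then take $v$ to be $1/s$ times the $j$-th unit vector, which lies in $S$ because $s\ge1$. This yields
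\begin{equation}\label{eq:gain}
\Delta_i\ge0\qquad\text{and}\qquad
\Delta_i\ge\frac{d_j}{s}\ge\frac1s\int_0^{w_{ij}}g(y_j(t))\dd t\quad\text{for all } j .
\end{equation}
The last inequality follows from \eqref{eq:grad}, since later arrivals only raise the levels and $g$ is nonincreasing.

\smallskip\noindent[\emph{Step iii}] \emph{Summing over an optimal matching $M$.}
In \eqref{eq:split}, keep only the nodes covered by $M$, and for $(i,j)\in M$ cut the integral of $j$ at $w_{ij}$. Everything dropped is nonnegative. By \eqref{eq:gain},
\[
\ALG\ge\frac1s\sum_{(i,j)\in M}\int_0^{w_{ij}}\Bigl(g(y_j(t))+g(0)-g(y_j(t))\Bigr)\dd t=\frac{g(0)}{s}\cdot\OPT .
\]
Finally, $g(0)=1-ce^{-s}$.
\end{proof}

\begin{corollary}[Small buyback regime]\label{cor:small}
If $f\le\frac{e-2}{2}$, then Algorithm~\ref{alg} with $s=1$ is $\Gamma(f)$-competitive.
\end{corollary}

\begin{proof}
The fraction in Theorem~\ref{thm:upper} is $1-c/e=1/\Gamma(f)$.
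\end{proof}

\begin{corollary}[Large buyback regime]\label{cor:large}
If $f\ge\frac{e-2}{2}$, then $e^s=c(1+s)$ has a root $s\ge1$. For this root, $\Gamma(f)=1+s$ and Algorithm~\ref{alg} is $\Gamma(f)$-competitive.
\end{corollary}

\begin{proof}
On $[1,\infty)$, the function $e^s/(1+s)$ increases from $e/2\le c$ to infinity, so the root exists. It satisfies $-(1+s)e^{-(1+s)}=-1/(ec)$, which means $1+s=-W_{-1}(-1/(ec))$. Since $ce^{-s}=1/(1+s)$, the fraction in Theorem~\ref{thm:upper} is $1/(1+s)$.
\end{proof}

\section{Competitive Ratio Lower Bound}

Write $H_n=\sum_{k=1}^n1/k$. One statement covers both regimes.

\begin{theorem}\label{thm:lower}
Let $s\ge0$ satisfy $c(1+s)\le e^s$. For every $n$ and every online algorithm, possibly randomized, there is an instance with
\[
\OPT\ge H_n\qquad\text{and}\qquad \E[\ALG]\le\bigl(1-cse^{-s}\bigr)H_n+c .
\]
\end{theorem}

\subsection{One hard instance for all buyback factors}

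\begin{example}[\citealp{EFN}]\label{ex}
There are $n$ offline nodes. Their hidden \emph{ranks} $r(j)$ form a uniformly random permutation of $\{0,\dots,n-1\}$. The online nodes are labeled $k=n,n-1,\dots,1$ in order of arrival. Node $k$ has weight $w_{kj}=1/k$ if $r(j)<k$, and $w_{kj}=0$ otherwise.
\end{example}

Matching each $k$ to the node of rank $k-1$ shows that $\OPT\ge H_n$.

\subsection{Bounding the profit of an arbitrary algorithm}

The next lemma is the usual Lagrangian bound for a capacity constraint. It holds run by run, so the threshold may depend on information that the algorithm does not have.

\begin{lemma}\label{lem:threshold}
In any run of any algorithm, for every offline node $j$ and every $\theta\ge0$,
\[
\sum_i w_{ij}(x_{ij}-c\,z_{ij})\le c\,\theta+\sum_i x_{ij}\bigl(w_{ij}-c\min\{w_{ij},\theta\}\bigr).
\]
\end{lemma}

\begin{proof}
Let $m_i=\min\{w_{ij},\theta\}$. Since $j$ keeps at most one unit,
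\[
\sum_i m_ix_{ij}=\sum_i m_iz_{ij}+\sum_i m_i(x_{ij}-z_{ij})\le\sum_i w_{ij}z_{ij}+\theta .
\]
Multiply by $c$ and rearrange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the algorithm on Example~\ref{ex}, and put $A=1-c(1+s)e^{-s}\ge0$. Apply Lemma~\ref{lem:threshold} to each $j$ with the threshold $\theta_{r(j)}$, where
\[
\theta_0=1,\qquad\theta_r=e^{-s}/r\quad(r\ge1).
\]
Summing over $j$ and dropping the edges of weight zero gives
\begin{equation}\label{eq:linear}
\ALG\le c+ce^{-s}H_n+\sum_{k=1}^n\ \sum_{j:\,r(j)<k}x_{kj}\Bigl(\frac1k-c\min\Bigl\{\frac1k,\theta_{r(j)}\Bigr\}\Bigr).
\end{equation}

Fix $k$. Condition on the algorithm's random bits and on the weights revealed up to and including the arrival of $k$. This determines $x_k$ and the set $\{j:r(j)<k\}$, while the rank of each node in this set remains uniform on $\{0,\dots,k-1\}$. For such a node, the conditional expectation of the minimum in \eqref{eq:linear} is
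\begin{equation}\label{eq:mean}
\frac1k\sum_{r=0}^{k-1}\min\Bigl\{\frac1k,\theta_r\Bigr\}
\ge\frac1k\int_0^k\min\Bigl\{\frac1k,\frac{e^{-s}}{u}\Bigr\}\dd u
=\frac{(1+s)e^{-s}}{k}.
\end{equation}
Here the $r$-th summand bounds the integrand on $(r,r+1)$ from above, and the integral is evaluated by splitting it at $u=ke^{-s}$.

So the coefficient of $x_{kj}$ in \eqref{eq:linear} has conditional expectation at most $A/k$. Since $A\ge0$ and $\sum_jx_{kj}\le1$, online node $k$ contributes at most $A/k$ in expectation. Therefore
\[
\E[\ALG]\le c+(ce^{-s}+A)H_n=c+(1-cse^{-s})H_n .
\]
This is an average over the rankings, so it holds for at least one fixed ranking.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollaries~\ref{cor:small} and~\ref{cor:large} give the algorithm. Letting $n\to\infty$ in Theorem~\ref{thm:lower} shows that every competitive ratio is at least $1/(1-cse^{-s})$ whenever $s\ge0$ and $c(1+s)\le e^s$. If $f\le\frac{e-2}{2}$, then $s=1$ meets this condition and gives $e/(e-c)=\Gamma(f)$. Otherwise, the root from Corollary~\ref{cor:large} meets it and gives $1+s=\Gamma(f)$.
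\end{proof}

\begin{remark}[Where the phase transition comes from]
The fractions in Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by exactly $(1-1/s)A$. The upper bound needs the first factor to be nonnegative, and the lower bound needs the second to be nonnegative. The smallest $s$ that meets both needs makes one factor vanish, and which one it is changes at $c=e/2$.
\end{remark}

\section{Conclusion and Future Directions}

The optimal ratio for fractional matching with buyback follows from the identity \eqref{eq:identity} and the threshold inequality of Lemma~\ref{lem:threshold}, used with the same parameter $s$.

\hdr{Future directions.}
The upper bound sees the cancellation cost only through the concave function $\phi$. It would be interesting to know which other costs admit an equally short tight analysis, for example penalties that vary across requests.

\appendix

\section{Further Related Work}\label{app:related}

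\paragraph{Buyback with a single resource.}
\citet{BHK} and \citet{CFMP} studied deterministic algorithms. \citet{AK} found the optimal randomized ratio, for one resource and for matroids. Their lower bound uses a stopping value with a tail of order $1/x$ and solves for the best strategy against it. A single offline node of Example~\ref{ex} sees a discrete version of this distribution. Example~\ref{ex} itself is a weighted form of the triangular graph of \citet{KVV}.

\paragraph{Concave surrogates.}
\citet{DJ} derive algorithms for concave returns from a differential equation, and \citet{EF} optimize the smoothing to which a greedy rule is applied. \citet{Patton} obtains the fraction $1-1/e$ for all monotone concave objectives with diminishing returns. He uses continuous greedy on an auxiliary function, and he covers free disposal by integrating over weight levels as in Lemma~\ref{lem:levels}. Identity \eqref{eq:identity} is an analogue of his balance condition. His theorem does not apply when $f>0$, because $\phi$ is then not monotone.

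\paragraph{Convex programs at each arrival.}
\citet{FN} solve a regularized convex program at each stage. \citet{EFN} use such a program to implement their algorithm. The tutorial of \citet[Section EC.4.2]{NU} outlines its KKT analysis under costly cancellations and refers to \citet{EFN} for the optimal ratio.

\section{Two Further Consequences}\label{app:more}

Neither result below is needed for Theorem~\ref{thm:main}.

\subsection{The single-resource environment}

\begin{proposition}[\citealp{AK,EFN}]
With one offline node and any $f>0$, the optimal competitive ratio is $-W_{-1}(-1/(ec))$. In particular, one offline node suffices for the lower bound in the large buyback regime.
\end{proposition}

\begin{proof}
Let $s>0$ solve $e^s=c(1+s)$. As in Corollary~\ref{cor:large}, the claimed ratio is $1+s$.

The proof of Theorem~\ref{thm:upper} uses $s\ge1$ only to get $\Delta_i\ge d_j/s$. With one offline node $j$, this holds for every $s>0$, because $d_j\le0\le\Delta_i$. Indeed, if $x_{ij}<1$, then $d_j\le0$ by optimality. If $x_{ij}=1$, then all levels below $w_{ij}$ are at least one, so $d_j=-fw_{ij}\le0$. Hence Algorithm~\ref{alg} is $(1+s)$-competitive.

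For the lower bound, keep a single offline node of Example~\ref{ex}. Its rank $r$ is uniform, so $\E[\OPT]=\E[1/(r+1)]=H_n/n$. Apply Lemma~\ref{lem:threshold} with $\theta_r$. When node $k$ has positive weight, the history reveals only that $r<k$. So by \eqref{eq:mean}, its coefficient has conditional expectation at most $A/k=0$. Thus
\[
\E[\ALG]\le c\,\E[\theta_r]\le\frac1n\Bigl(c+\frac{H_n}{1+s}\Bigr),
\]
and we let $n\to\infty$.
\end{proof}

\subsection{The original primal-dual algorithm}

The algorithm of \citet{EFN} has parameters $\lambda\ge e$ and $\tau\ge c/(\lambda-1)$. In our notation it maintains the prices
\[
\beta_j=\int_0^\infty\tau\bigl(\lambda^{\min\{y_j(t),1\}}-1\bigr)\dd t .
\]
It pours online node $i$ continuously into a maximizer of $w_{ij}-\beta_j$, until one unit is used or the maximum is no longer positive. A full node makes room by canceling its lightest weight $\underline w$. In that case $w_{ij}>\beta_j\ge\tau(\lambda-1)\underline w\ge\underline w$, so Lemma~\ref{lem:levels} applies.

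With $c'=\tau\lambda/(\tau+1)$, their bound on the competitive ratio is $\sup_{w>c}\frac{w-c'}{w-c}\,(\tau+1)\ln\lambda$. This is infinite if $c'<c$, and it equals $(\tau+1)\ln\lambda$ otherwise. So the next statement recovers their bound for all parameters.

\begin{proposition}[\citealp{EFN}]
If $c'\ge c$, then this algorithm is $(\tau+1)\ln\lambda$-competitive.
\end{proposition}

\begin{proof}
Raising $c$ to $c'$ leaves the run unchanged and cannot increase the profit, so assume $c=c'$. Set $s=\ln\lambda\ge1$. Then $g(0)=1/(\tau+1)$ and
\[
\int_0^\infty\bigl(g(0)-g(y_j(t))\bigr)\dd t=g(0)\,\beta_j .
\]
By \eqref{eq:grad}, $\partial\Phi/\partial x_{ij}\ge g(0)(w_{ij}-\beta_j)$ at all times.

Prices never fall; let $\bar\beta_j$ be their final values. While $i$ is being poured, $\Phi$ grows at rate at least $g(0)(w_{ij}-\bar\beta_j)^+$, for every $j$. If less than one unit is poured, then $w_{ij}\le\bar\beta_j$ for every $j$. In both cases $\Delta_i\ge g(0)(w_{ij}-\bar\beta_j)^+$. For an optimal matching $M$, identity \eqref{eq:split} now gives
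\[
\ALG\ge g(0)\sum_{(i,j)\in M}\Bigl((w_{ij}-\bar\beta_j)^++\frac{\bar\beta_j}{s}\Bigr)\ge\frac{g(0)}{s}\cdot\OPT=\frac{\OPT}{(\tau+1)\ln\lambda}.\qedhere
\]
\end{proof}

\end{document}
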